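\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\nac}{nac}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\title{The maximal number of NAC-colourings\\ lies between $3.35^n$ and $3.7^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A NAC-colouring of a graph is a red-blue edge colouring which uses both colours and in which no cycle has exactly one edge of some colour. Each such colouring gives a motion of the graph in the plane, for suitable edge lengths. We prove that a graph with $n$ vertices has fewer than $3.7^n$ NAC-colourings up to swapping the colours. For large $n$, some graphs have more than $3.35^n$, and some minimally rigid graphs have more than $3.16^n$. The proofs are probabilistic.
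\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph whose edges are coloured red and blue. A cycle is \emph{almost monochromatic} if one of the two colours appears on exactly one of its edges. The colouring is a \emph{NAC-colouring} if both colours are used and no cycle is almost monochromatic. Grasegger, Legersk\'y and Schicho \cite{GLS} proved that a connected graph has a flexible realisation in the plane with positive edge lengths if and only if it has a NAC-colouring. This includes graphs which are rigid for generic edge lengths, such as $K_{3,3}$.

We write $\nac(G)$ for the number of NAC-colourings of $G$ up to swapping the colours. There are at least $\nac(G)$ motions of $G$, each with its own edge lengths, such that any two of them differ in the set of angles that they preserve \cite[Section~2.2]{CGHHLN}. The problem of maximising $\nac(G)$ for a given number $n$ of vertices was studied by Clinch, Garamv\"olgyi, Haslegrave, Huynh, Legersk\'y and Nixon \cite{CGHHLN}, who proved two bounds:
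\begin{itemize}
\item Every graph with $n$ vertices has fewer than $4^n$ NAC-colourings.
\item For large $n$, some minimally rigid graph with $n$ vertices has at least $2.13^n$ NAC-colourings.
\end{itemize}
More recently, Slyvka, Rube\v{s}, Alves and Legersk\'y \cite{SRAL} used reinforcement learning to find minimally rigid graphs with up to $18$ vertices and many NAC-colourings. In this paper we improve both bounds by exponential factors. We do not determine the exact growth rate, but we confine it to an interval of length $0.35$.

The base $4$ has a simple explanation. Reveal the colours one edge at a time. The colour of an edge is forced if its ends are already joined by a monochromatic path, so the edges which are not forced form a red forest and a blue forest. Fewer than $2n$ bits therefore describe the colouring. We save on this by revealing the red components one after another in random order. A blue edge is seen as soon as one of the \emph{two} components at its ends is revealed, whereas a red edge must wait for its own component. Early edges thus tend to be blue, and late edges tend to be red. Random orders are used in a similar way in Radhakrishnan's proof of Br\'egman's theorem \cite{Rad} and in the coding lemma of Paturi, Pudl\'ak and Zane \cite{PPZ}. The additional difficulty here is that the objects being ordered depend on the colouring, so the order itself has to be paid for.

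For the lower bounds we count colourings of a random graph in which all monochromatic components are small trees. Once the short cycles are removed, these are NAC-colourings. Edge colourings of random regular graphs with small components were studied by Anastos and Bal \cite{AB}, and the idea of counting forests in graphs of large girth through pseudoforests appears in work of Bencs and Csikv\'ari \cite{BC}. We obtain the following result.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Every graph $G$ with $n\geq1$ vertices satisfies $\nac(G)<3.7^n$.
\item[(b)] For all sufficiently large $n$, there is a connected graph $G$ with $n$ vertices and $\nac(G)>3.35^n$.
\item[(c)] For all sufficiently large $n$, there is a minimally rigid graph $G$ with $n$ vertices and $\nac(G)>3.16^n$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

\subsection{Standard definitions}

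We call a red-blue edge colouring \emph{admissible} if it has no almost monochromatic cycle, and we write $N(G)$ for the number of admissible colourings of $G$. The two constant colourings are admissible, so $N(G)=2\nac(G)+2$ whenever $G$ has an edge. The \emph{red components} of a colouring are the connected components of the graph formed by all vertices and the red edges. In particular a single vertex may be a red component. Blue components are defined in the same way. A colouring is admissible exactly when every blue edge joins two different red components and every red edge joins two different blue components.

A graph is \emph{sparse} if every set $X$ of at least two vertices spans at most $2|X|-3$ edges, and such a set is \emph{tight} if equality holds. By the theorem of Pollaczek-Geiringer and Laman \cite{PG,Laman}, a graph with at least two vertices is minimally rigid in the plane if and only if it is sparse and its vertex set is tight. If two tight sets $X,Y$ of a sparse graph share at least two vertices, then $X\cup Y$ is tight, since it spans at least
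\[
(2|X|-3)+(2|Y|-3)-(2|X\cap Y|-3)=2|X\cup Y|-3
\]
edges.

\subsection{Relative entropy}

All logarithms are natural. Let $\mu,\nu$ be probability distributions on a finite set, with $\mu$ strictly positive, and put
\[
\KL(\nu\,\|\,\mu)=\sum_{x:\,\nu(x)>0}\nu(x)\log\frac{\nu(x)}{\mu(x)}.
\]
This quantity is additive for product distributions. For every real function $W$ we have the standard inequality
\begin{equation}\label{eq:jensen}
-\log\sum_x\mu(x)e^{-W(x)}\leq\sum_x\nu(x)W(x)+\KL(\nu\,\|\,\mu).
\end{equation}
To see this, restrict the sum on the left to the support of $\nu$, write it as the $\nu$-average of $e^{-W}\mu/\nu$, and apply Jensen's inequality.

\section{Revealing the red components}\label{sec:upper}

In this section we prove Theorem~\ref{thm:main}(a). We describe a random process which outputs an edge colouring of $G$, and show that every NAC-colouring, possibly after swapping its colours, is the output with probability at least $e^{-1.308n}$.

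\subsection{A random colouring process}

Fix an order on the vertices and on the edges of $G$, which is used for all choices left open below. The process has five rounds, with the following parameters. We also set $T_0=0$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
i&1&2&3&4&5\\ \hline
T_i&0.007&0.011&0.015&0.019&\infty\\
p_i&\frac14&\frac4{11}&\frac49&\frac47&\frac34\\
R_i:=-\log p_i&\log4&\log\frac{11}4&\log\frac94&\log\frac74&\log\frac43\\
B_i:=-\log(1-p_i)&\log\frac43&\log\frac{11}7&\log\frac95&\log\frac73&\log4
\end{array}
\]
Note that $B_1<B_2<\dots<B_5$.

First, each vertex $v$ independently receives a label $\alpha(v)\in\{1,\dots,5\}$, with $\Pr(\alpha(v)>i)=e^{-T_i}$. In round $i$, as long as there is an unvisited vertex with label $i$, we visit one. To \emph{visit} a vertex means to colour its uncoloured edges one after another, and then to visit recursively all unvisited vertices joined to it by a red edge. An edge is coloured according to the first of the following rules that applies.
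\begin{enumerate}
\item If its ends are joined by a path of edges already coloured red, it becomes red.
\item If its ends are joined by a path of edges already coloured blue, it becomes blue.
\item We toss a new independent coin, and the edge becomes red with probability $p_i$ and blue otherwise, where $i$ is the current round.
\end{enumerate}
After round five every vertex has been visited, so every edge has a colour. The output need not be admissible.

Now fix an admissible colouring $\chi$, and a maximal forest $F$ in its blue subgraph. For each red component $C$ of $\chi$ we put $\tau_C=\min_{v\in C}\alpha(v)$. We write $C(v)$ for the red component containing $v$, and define
\[
W(\tau)=\sum_C(|C|-1)R_{\tau_C}+\sum_{uv\in F}B_{\min(\tau_{C(u)},\,\tau_{C(v)})}.
\]

\begin{lemma}\label{lem:run}
Conditionally on the labels, the process outputs $\chi$ with probability at least $e^{-W(\tau)}$.
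\end{lemma}

\begin{proof}
Since $\chi$ is admissible, rules 1 and 2 agree with $\chi$ as long as all earlier choices do. So there is exactly one sequence of coin tosses which produces $\chi$, and we consider this run. Each red component $C$ is visited entirely in round $\tau_C$. The red edges of $C$ decided by a coin form a spanning tree of $C$, which accounts for the first sum in $W$.

A blue edge $uv$ is coloured in round $i=\min(\tau_{C(u)},\tau_{C(v)})$, and we give it the weight $B_i$. The blue edges are then coloured in order of nondecreasing weight, and a coin is tossed precisely for those which do not close a blue cycle. This is Kruskal's algorithm. Hence the blue edges decided by a coin form a maximal blue forest of minimum weight, and their total weight is at most that of $F$.
\end{proof}

\subsection{Small and large components}

The variables $\tau_C$ are independent. If $|C|=j$, then $\tau_C$ has the distribution
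\[
\mu_j(i)=e^{-jT_{i-1}}-e^{-jT_i},\qquad i=1,\dots,5.
\]
We call $C$ \emph{small} if $j\leq7$ and \emph{large} otherwise, and we compare $\mu_j$ with
\[
\nu_j=\left(\tfrac38,0,0,0,\tfrac58\right)\ \text{ for }j\leq7,\qquad
\nu_j=\left(0,\tfrac14,\tfrac14,\tfrac14,\tfrac14\right)\ \text{ for }j\geq8.
\]

\begin{lemma}\label{lem:KL}
We have $\KL(\nu_j\,\|\,\mu_j)\leq1.327-0.109j$ for $1\leq j\leq7$, and $\KL(\nu_j\,\|\,\mu_j)\leq1.295+0.013j$ for $j\geq8$.
\end{lemma}

\begin{proof}
For $j\leq7$ the relative entropy is
\[
\tfrac38\log\tfrac38+\tfrac58\log\tfrac58-\tfrac38\log\left(1-e^{-0.007j}\right)+\tfrac58\cdot0.019j.
\]
This is a convex function of $j$, so it is enough to check the endpoints. Its values are $1.2123\ldots<1.218$ at $j=1$, and $0.5616\ldots<0.564$ at $j=7$.

For $j\geq8$, since $T_1,\dots,T_4$ have mean $0.013$, the relative entropy is
\[
0.013j-\log4-\tfrac34\log\left(1-e^{-0.004j}\right).
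\]
The sum of the last two terms decreases with $j$, and equals $1.207\ldots<1.295$ at $j=8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\chi$ be a NAC-colouring. After swapping the colours if necessary, it has at least as many blue components as red ones, that is,
\begin{equation}\label{eq:ranks}
|F|\leq\sum_C(|C|-1).
\end{equation}
We estimate the expectation of $W$ when the $\tau_C$ are independent with distributions $\nu_{|C|}$. The expectation of $R_{\tau_C}$ is
\begin{align*}
\tfrac14(R_2+R_3+R_4+R_5)&=0.6674\ldots<0.668&&\text{if $C$ is large,}\\
\tfrac38R_1+\tfrac58R_5&=0.6996\ldots<0.700&&\text{if $C$ is small.}
\end{align*}
An edge of $F$ joins two \emph{different} red components, so the two variables in its term of $W$ are independent. The expectation of this term is
\begin{align*}
\tfrac1{16}(7B_2+5B_3+3B_4+B_5)&=0.6269\ldots<0.627&&\text{if both are large,}\\
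\tfrac38B_1+\tfrac5{32}(B_2+B_3+B_4+B_5)&=0.6193\ldots<0.627&&\text{if exactly one is large,}\\
\tfrac1{64}(39B_1+25B_5)&=0.7168\ldots<0.627+0.09&&\text{if both are small.}
\end{align*}
The edges of the last kind form a forest on the vertices of the small components, so there are at most $\sum_{C\text{ small}}|C|$ of them. Together with \eqref{eq:ranks}, this bounds the expectation of $W$ by
\[
\sum_{C\text{ large}}1.295(|C|-1)+\sum_{C\text{ small}}\bigl(1.327(|C|-1)+0.09|C|\bigr).
\]
If we add $\KL(\nu_{|C|}\,\|\,\mu_{|C|})$ to the summand of $C$, then by Lemma~\ref{lem:KL} the result is at most $1.308|C|$ in both cases. Lemma~\ref{lem:run} and \eqref{eq:jensen} now give
\[
-\log\Pr(\text{the output is }\chi)\leq\sum_C1.308|C|=1.308n.
\]
Different outputs are disjoint events. Therefore $\nac(G)\leq e^{1.308n}<3.7^n$.
\end{proof}

\section{Colouring random graphs by small trees}

A \emph{claw} is a star with a centre and three leaves, where each leaf carries three additional labelled half-edges. Take $K$ disjoint claws, with $K$ even. A \emph{pairing} $\pi$ is a partition of the $9K$ half-edges into pairs. Turning every pair into an edge gives a multigraph $G_\pi$ with $4K$ vertices and $15K/2$ edges. This is a variant of the configuration model of Bollob\'as \cite{Bol}. Our aim is the following result.

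\begin{prop}\label{prop:lower}
Let $\varepsilon>0$. For all sufficiently large even $K$, there is a simple sparse graph $H$ with $4K$ vertices and between $(15/2-\varepsilon)K$ and $15K/2$ edges, such that $N(H)\geq126^K$.
\end{prop}

We will colour the claws first and choose the pairing afterwards. Some of the half-edges will be marked, in order to control the shape of the monochromatic components.

\subsection{States of a claw}

Colour the three edges and the nine half-edges of a claw red and blue. A \emph{red piece} is a red component of the claw, together with the red half-edges at its vertices. Blue pieces are defined similarly, so every half-edge belongs to exactly one piece. The \emph{degree} of a piece is its number of half-edges.

A \emph{state} is a colouring as above, together with a set of marked half-edges containing at most one half-edge of each piece. A piece is \emph{marked} if it contains a marked half-edge. We call a half-edge \emph{outgoing} if it is marked, \emph{incoming} if it is an unmarked half-edge of a marked piece, and \emph{free} if its piece is unmarked. For $t>0$, give a state with $m$ marks the weight $t^m$. Let $Z(t)$ be the total weight of all states, and define
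\[
\Phi(t)=\frac{Z(t)}{(2+4t)^{9/2}}.
\]

\begin{lemma}\label{lem:Phi}
There is a $t>0$ with $\Phi'(t)=0$ and $\Phi(t)>126$.
\end{lemma}

\begin{proof}
For a fixed colouring, a piece of degree $d$ contributes the factor $1+dt$. Suppose that $k$ of the half-edges at some leaf have the same colour as the edge from that leaf to the centre. These belong to a piece containing the centre, and the other $3-k$ belong to a piece whose only vertex is the leaf. Put
\[
P=\sum_k\binom3k\bigl(1+(3-k)t\bigr)=8+12t,\qquad
Q=\sum_k\binom3k kt\bigl(1+(3-k)t\bigr)=12t(1+t).
\]
Summing over the number $j$ of red edges at the centre, we get
\[
Z=\sum_{j=0}^3\binom3jP^3\left(1+\frac{jQ}P\right)\left(1+\frac{(3-j)Q}P\right)=8P^3+24P^2Q+12PQ^2.
\]
With $s=1+2t$ we have $P=6s+2$ and $Q=3(s^2-1)$, so that
\[
Z=8\left(81s^5+351s^4+270s^3-126s^2-63s-1\right)
\]
and
\[
\Phi=\frac{81s+351+g(s)}{2\sqrt{2s}},\qquad g(s)=\frac{270}s-\frac{126}{s^2}-\frac{63}{s^3}-\frac1{s^4}.
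\]
The derivative of $\Phi$ has the sign of $81s^5-351s^4-810s^3+630s^2+441s+9$, which is $-49536$ at $s=5$ and $25335$ at $s=6$. Hence it vanishes at some $s\in(5,6)$. On this interval $g$ is decreasing, and $g(6)>41$. By the inequality of arithmetic and geometric means,
\[
\Phi>\frac{81s+392}{2\sqrt{2s}}\geq\sqrt{\frac{81\cdot392}2}=126.\qedhere
\]
\end{proof}

From now on $t$ is this value. Choose a random state with probability proportional to its weight. Let $w_d$ be the expected number of unmarked red pieces of degree $d$, and note that $w_1>0$. Marking such a piece can be done in $d$ ways and multiplies the weight by $t$, so the expected number of marked red pieces of degree $d$ is $dtw_d$. The expected numbers of free, outgoing and incoming red half-edges are therefore
\[
f=\sum_ddw_d,\qquad a=tf,\qquad b=t\sum_dd(d-1)w_d.
\]
The numbers for blue are the same, so $f+a+b=9/2$. The expected number of marks is $2a=tZ'(t)/Z(t)$, which equals $9t/(1+2t)$ because $\Phi'(t)=0$. It follows that
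\begin{equation}\label{eq:balance}
f=\frac9{2+4t},\qquad a=b=tf,\qquad\sum_dd(d-1)w_d=\sum_ddw_d.
\end{equation}
The last equation says that the unmarked pieces are critical in the sense of Molloy and Reed \cite{MR}.

\subsection{Compatible pairings}

For each state $\omega$ fix a nonnegative integer $K_\omega=K\Pr(\omega)+O(1)$, such that these integers add up to $K$. An \emph{assignment} gives a state to each of the $K$ claws, using every $\omega$ exactly $K_\omega$ times. By \eqref{eq:balance}, each colour then has $aK+O(1)$ outgoing, $aK+O(1)$ incoming and $fK+O(1)$ free half-edges.

For each assignment we set aside $O(1)$ half-edges, so that among the remaining ones each colour has equally many outgoing and incoming half-edges, and an even number of free ones. Since $9K$ is even, so is the number of half-edges set aside, and we group them into fixed \emph{spare pairs}. A pairing is \emph{compatible} with the assignment if it contains the spare pairs, and every other pair consists of two half-edges of the same colour which are either both free, or one outgoing and one incoming. If $D\subseteq\pi$ contains the spare pairs, the assignment then induces an edge colouring of $G_\pi-D$.

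\begin{lemma}\label{lem:cut}
Let $\varepsilon>0$ and let $K$ be sufficiently large. For every assignment, at least half of the compatible pairings $\pi$ have a subset $D$ of size at most $\varepsilon K$, containing the spare pairs, such that $G_\pi-D$ is simple, its colouring is admissible, and all its monochromatic components are trees.
\end{lemma}

\begin{proof}
Fix a large integer $M$ and choose a compatible pairing uniformly at random. Implied constants may depend on $M$. Let $\Gamma$ be the multigraph whose nodes are the pieces of all claws and whose edges are the pairs not yet put into $D$. It has at most $8K$ nodes, each of degree at most nine. We start with $D$ being the set of spare pairs, and enlarge it in three steps.

\emph{Short cycles.} Every cycle of $G_\pi$ uses a pair, since claws are trees. A cycle using $m\leq4M$ pairs runs through $m$ paths inside claws, each specified by two half-edges of one claw, so there are $O(K^m)$ possible such cycles. If none of its pairs is spare, the cycle is present with probability $O(K^{-m})$, because $a,f>0$. We put one pair from each remaining cycle of length at most $4M$ into $D$, including loops and double edges. The expected number of these pairs is $O(1)$.

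\emph{Marked pieces.} No edge of $\Gamma$ joins a marked piece to an unmarked one. Each marked piece has one outgoing half-edge, and each edge between marked pieces uses one. Hence a marked component of $\Gamma$ has at most one cycle. Pieces of one colour are disjoint and have at most four vertices, so after the first step such a cycle has more than $M$ nodes. Removing at most $8K/M$ pairs therefore turns all marked components into trees.

If one of these trees has more than $M$ nodes, root it and take a lowest node whose subtree has more than $M$ nodes. One of its at most nine children has a subtree with between $M/9$ and $M$ nodes, which we cut off by removing one pair. After at most $72K/M$ such cuts, all marked components have at most $M$ nodes.

\emph{Unmarked pieces.} The free half-edges of each colour are paired uniformly. Explore the component of a given unmarked piece in this pairing by revealing one partner at a time. During any bounded number of steps, the next partner lies in a new piece of degree $d$ with conditional probability $dw_d/f+O(1/K)$. Up to an event of probability $O(1/K)$, these steps can thus be coupled with at most nine independent Galton--Watson processes, in which an individual has $d-1$ children with probability $dw_d/f$.

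By \eqref{eq:balance} the mean number of children is one, and since $w_1>0$ the processes die out almost surely. So the component has more than $M$ nodes with probability at most $\delta_M+O(1/K)$, where $\delta_M\to0$ as $M\to\infty$. We put all pairs of such components into $D$. Their expected number is at most $72\delta_MK+O(1)$.

Altogether, the expectation of $|D|$ is at most $(80/M+72\delta_M)K+O(1)$. This is at most $\varepsilon K/2$ if first $M$ and then $K$ is chosen large, and then $|D|\leq\varepsilon K$ with probability at least $1/2$ by Markov's inequality. In $G_\pi-D$ every monochromatic component has at most $4M$ vertices, while every cycle has more than $4M$. The vertices of a monochromatic or almost monochromatic cycle lie in a single monochromatic component, so there is no such cycle.
\end{proof}

We call a triple of an assignment, a compatible pairing $\pi$ and a set $D$ \emph{good} if it satisfies the conclusion of Lemma~\ref{lem:cut}. The next lemma shows that the marks lead to very little overcounting.

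\begin{lemma}\label{lem:marks}
Given $\pi$, $D$ and a colouring of $G_\pi-D$, at most $16^{|D|}$ assignments induce this colouring and form a good triple with $\pi$ and $D$.
\end{lemma}

\begin{proof}
There are at most $4^{2|D|}$ ways to colour and mark the half-edges in $D$. Once this is done all colours, and so all pieces, are known. We claim that the remaining marks are determined as well.

Consider a monochromatic component of $G_\pi-D$. It consists of some number $m$ of pieces, joined into a tree by $m-1$ pairs, and these pieces are either all marked or all unmarked. In the first case there are $m$ outgoing half-edges, of which the $m-1$ pairs use one each. So the component is marked if and only if it has a marked half-edge in $D$, and this half-edge is then unique. Take the piece containing it as the root. Every other piece has exactly one outgoing edge in the tree, which forces all edges of the tree to point towards the root. This determines the marks.
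\end{proof}

\subsection{Counting the colourings}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may decrease $\varepsilon$ freely. A random state has entropy $\log Z(t)-2a\log t$, so by Stirling's formula the number of assignments is
\[
\exp\bigl(K(\log Z(t)-2a\log t)+o(K)\bigr).
\]
A compatible pairing consists, for each colour, of a bijection from outgoing to incoming half-edges and a perfect matching of the free ones. The number of pairings compatible with a given assignment and the number of all pairings are therefore
\[
\left(\frac{aK}e\right)^{2aK}\left(\frac{fK}e\right)^{fK}e^{o(K)}
\qquad\text{and}\qquad
\left(\frac{9K}e\right)^{9K/2}e^{o(K)}.
\]
By \eqref{eq:balance} we have $2a+f=9/2$ and
\[
\log Z(t)-2a\log t+2a\log a+f\log f-\tfrac92\log9=\log Z(t)+\tfrac92\log\frac f9=\log\Phi(t).
\]
Hence, by Lemma~\ref{lem:cut} and averaging, some pairing $\pi$ belongs to at least $\Phi(t)^Ke^{-o(K)}$ good triples. Moreover
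\[
\sum_{j\leq\varepsilon K}\binom{9K/2}j16^j\leq e^{\eta K},
\]
where $\eta\to0$ as $\varepsilon\to0$. By Lemma~\ref{lem:marks}, there is a set $D$, occurring in a good triple with $\pi$, such that the simple graph $H=G_\pi-D$ satisfies
\[
N(H)\geq\Phi(t)^Ke^{-\eta K-o(K)}.
\]
Since $\Phi(t)>126$, this is at least $126^K$ for small $\varepsilon$ and large $K$.

It remains to show that $H$ is sparse. It has an admissible colouring in which both colours form forests. A set $X$ of at least two vertices spans $2|X|-k_r-k_b$ edges, where $k_r$ and $k_b$ count the red and blue components of the induced subgraph. If $k_r=1$, then $X$ spans no blue edge by admissibility, and $k_b=|X|\geq2$. So $k_r+k_b\geq3$ in every case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $H$ from Proposition~\ref{prop:lower}, with $K$ the largest even integer such that $4K\leq n$. Add isolated vertices until there are $n$ vertices, and then add bridges until the graph is connected. Neither operation decreases $N$, so the resulting graph satisfies $N(G)\geq126^{(n-7)/4}$. The claim follows since $3.35^4<126$.
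\end{proof}

\section{Making the graphs rigid}

The graphs of Proposition~\ref{prop:lower} have about $K/2$ degrees of freedom. Adding edges to remove these might destroy most of the colourings. We instead spend one new vertex on each degree of freedom.

\begin{lemma}\label{lem:brace}
Let $H$ be a sparse graph with $h\geq2$ vertices and $m$ edges, and put $k=2h-m$. For every $n\geq h+k+4$ there is a minimally rigid graph $G$ with $n$ vertices and $N(G)\geq2^kN(H)$.
\end{lemma}

\begin{proof}
Start with the disjoint union of $H$ and a \emph{base}, which is a complete graph on four vertices with one edge $rr'$ removed. This graph is sparse, and it has $k$ edges fewer than a minimally rigid graph on the same vertices. We will add $k$ new vertices, each joined to $r$, $r'$ and one vertex of $H$. Each of them reduces the deficit by one. At every stage, the set $Y$ consisting of the base and the new vertices is tight.

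Suppose that the current graph is sparse and its deficit is positive. The union $X$ of all tight sets containing both $r$ and $r'$ is tight, so it is not the whole vertex set. As $Y\subseteq X$, some vertex $x$ of $H$ lies outside $X$, and we join the next new vertex to $r$, $r'$ and $x$. This could only violate sparsity if some tight set contained all three neighbours, which is not the case. After $k$ steps the graph is minimally rigid. We reach $n$ vertices by adding further vertices to $Y$ which are joined only to $r$ and $r'$, and this preserves minimal rigidity.

Now take an admissible colouring of $H$, and colour the base red. At each added vertex, give the edges to $r$ and $r'$ a common colour, chosen freely, and give the edge to $H$, if there is one, the other colour. This yields at least $2^kN(H)$ colourings, and we check that they are admissible.

Along an almost monochromatic cycle the colour changes at exactly two vertices, and these are adjacent. There is no such cycle in $H$. Along a cycle inside $Y$ the colour can change only at $r$ and $r'$, which are not adjacent. Any other cycle uses at least two edges between $Y$ and $H$. Their ends in $Y$ are distinct and not adjacent, and the colour changes at both of them. Hence no cycle is almost monochromatic.
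\end{proof}

We can now prove the last part of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Since $3.16^{9/2}<178<126\sqrt2$, we can fix $\varepsilon>0$ with $3.16^{9/2+\varepsilon}<126\sqrt2$. Let $K$ be the largest even integer with $(9/2+\varepsilon)K+4\leq n$, and take $H$ from Proposition~\ref{prop:lower}. In Lemma~\ref{lem:brace} we then have $h=4K$ and $K/2\leq k\leq(1/2+\varepsilon)K$. We obtain a minimally rigid graph $G$ with $n$ vertices and
\[
N(G)\geq\bigl(126\sqrt2\bigr)^K,\qquad K=\frac n{9/2+\varepsilon}-O(1).
\]
Thus $\nac(G)>3.16^n$ for large $n$.
\end{proof}

\section{Further remarks}

The number $N$ is multiplicative under disjoint unions, so by Fekete's lemma the limit
\[
\lambda=\lim_{n\to\infty}\Bigl(\max_{|V(G)|=n}\nac(G)\Bigr)^{1/n}
\]
exists. Our proofs give
\[
3.35<126^{1/4}\leq\lambda\leq e^{1.308}<3.7.
\]
The exact value of $\lambda$ remains open. We have not fully optimised the parameters of Section~\ref{sec:upper} or the choice of the claw, and we do not expect either bound to be sharp.

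For minimally rigid graphs our lower bound is smaller, because each vertex added in Lemma~\ref{lem:brace} is only guaranteed to contribute a factor of two. We believe that some loss is unavoidable, although our upper bound is too weak to prove this.

\begin{conjecture}
There is a constant $c<\lambda$ such that every minimally rigid graph $G$ with $n$ vertices satisfies $\nac(G)\leq c^n$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AB} M.~Anastos and D.~Bal. A Ramsey property of random regular and $k$-out graphs. arXiv:1708.01211.

\bibitem{BC} F.~Bencs and P.~Csikv\'ari. Evaluations of Tutte polynomials of regular graphs. arXiv:2105.06798.

\bibitem{Bol} B.~Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European J. Combin.}, 1:311--316, 1980.

\bibitem{CGHHLN} K.~Clinch, D.~Garamv\"olgyi, J.~Haslegrave, T.~Huynh, J.~Legersk\'y, and A.~Nixon. Stable cuts, NAC-colourings and flexible realisations of graphs. arXiv:2412.16018.

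\bibitem{GLS} G.~Grasegger, J.~Legersk\'y, and J.~Schicho. Graphs with flexible labelings. \emph{Discrete Comput. Geom.}, 62:461--480, 2019.

\bibitem{Laman} G.~Laman. On graphs and rigidity of plane skeletal structures. \emph{J. Engrg. Math.}, 4:331--340, 1970.

\bibitem{MR} M.~Molloy and B.~Reed. A critical point for random graphs with a given degree sequence. \emph{Random Structures Algorithms}, 6:161--180, 1995.

\bibitem{PPZ} R.~Paturi, P.~Pudl\'ak, and F.~Zane. Satisfiability coding lemma. \emph{Chicago J. Theoret. Comput. Sci.}, Article 11, 1999.

\bibitem{PG} H.~Pollaczek-Geiringer. \"Uber die Gliederung ebener Fachwerke. \emph{Z. Angew. Math. Mech.}, 7:58--72, 1927.

\bibitem{Rad} J.~Radhakrishnan. An entropy proof of Bregman's theorem. \emph{J. Combin. Theory Ser. A}, 77:161--164, 1997.

\bibitem{SRAL} O.~Slyvka, J.~Rube\v{s}, R.~Alves, and J.~Legersk\'y. Learning minimally rigid graphs with high realization counts. arXiv:2605.12427.

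\end{thebibliography}

\end{document}
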